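\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\K{\mathcal{K}}
\def\Bou{\mathfrak{B}}
\def\al{\alpha}
\def\lam{\lambda}
\def\eps{\varepsilon}
\def\de{\partial}
\def\la{\langle}
\def\ra{\rangle}
\def\ov{\overline}
\def\uno{\mathsf{1}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Scattering from asymptotically flat deformations of a semitransparent plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A_F=-\Delta+\al\,\delta_{\pi_F}$, $\al>0$, be the Schr\"odinger operator in $L^2(\R^3)$ with a $\delta$-interaction on the graph $\pi_F$ of a function $F:\R^2\to\R$. We prove that if $F$ is bounded and vanishes at infinity, however slowly, then $A_F$ is purely absolutely continuous, a Limiting Absorption Principle holds at every positive energy, and the wave operators for the couple $(A_F,A_0)$ are unitary. This contains a conjecture made by Cacciapuoti, Fermi and Posilicano for compactly supported Lipschitz $F$. For the Scattering Matrix we replace their estimate $\|S_F(\lam)-\uno\|^2=\mathcal O(\int|F|^\gamma)$, $\gamma<1$, by
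$\|S_F(\lam)-\uno\|\le C\,\al\,\lam\,\|F\|_{L^1}$,
with an absolute constant $C$. This bound is optimal up to the value of $C$. A bound linear in $\|F\|_{L^p}$ holds for every $1\le p\le\infty$.
\end{abstract}

\maketitle

{\footnotesize\emph{Keywords:} Scattering theory, $\delta$-interactions on unbounded surfaces, embedded eigenvalues, spectral gaps.}

\section{Introduction}

We write the points of $\R^3$ as $(t,x)\in\R\times\R^2$ and denote by $\pi_F:=\{t=F(x)\}$ the graph of $F:\R^2\to\R$. The operators studied here are formally given by
\begin{equation}\label{AF}
A_F=-\Delta+\al\,\delta_{\pi_F}\,,\qquad \al>0\,,
\end{equation}
where $\delta_{\pi_F}$ is the measure $(1+b(x))\,dx$ carried by $\pi_F$, and $b\in L^\infty(\R^2)$ is non-negative. The reference operator $A_0$ corresponds to $F=0$ and $b=0$. Unless otherwise stated, our only assumption on $F$ is
\begin{equation}\tag{H}\label{H}
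F\in L^\infty(\R^2)\,,\qquad \lim_{|y|\to\infty}\int_{|x-y|<1}|F(x)|\,dx=0\,.
\end{equation}
It holds for every bounded $F$ which tends to zero at infinity or belongs to some $L^p$, $p<\infty$.

Two choices of $b$ are of special interest. The choice $b=0$ gives the operator defined by the Kre\u{\i}n formula in \cite[Th.~3.4]{CFP}, where the adjoint of the trace is taken in $L^2(\R^2,dx)$. For Lipschitz $F$, the choice $b=\sqrt{1+|\nabla F|^2}-1$ gives the surface measure, and hence the jump condition $[\de_{\bf n}f]=\al f$ which is also stated in \cite{CFP}. We cover both.

Scattering by attractive $\delta$-interactions on infinite planar curves was studied in \cite{EK,Di}. The closest work to ours is that of Cacciapuoti, Fermi and Posilicano \cite{CFP} (see also their survey \cite{CFP2}), who consider \eqref{AF} with $F$ Lipschitz and compactly supported. They prove a Limiting Absorption Principle (LAP) outside a discrete set of possible embedded eigenvalues, and conjecture that this set is empty \cite[Rem.~6.2]{CFP}. They also prove asymptotic completeness and, as $F\to0$, the estimate
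\begin{equation}\label{old}
\|S_F(\lam)-\uno\|^2=\mathcal O\Big(\int_{\R^2}|F|^\gamma\,dx\Big)\,,\qquad 0<\gamma<1\,.
\end{equation}
We know of no later improvement of these results. For compactly supported perturbations of related models, positive eigenvalues have been excluded in \cite{We} (stratified media), \cite{Ha} (open waveguides) and \cite{Wa} (the impedance half-space). As in \cite{We,Ha}, we use that a Fourier transform which is analytic and vanishes on an open set is zero. Under \eqref{H}, however, there is no decay to start from, and the main task is to prove the analyticity. That wave operators can exist for surface interactions without tangential decay is known from \cite{JL,Fr}.

Section~\ref{s:prelim} contains the preliminaries, among them a weighted inequality for functions with a spectral gap (Lemma~\ref{l:gap}), on which the spectral results rest. In Section~\ref{s:res} we define $A_F$ and reduce its resolvent to a slab by Dirichlet-to-Neumann maps, as is done for rough surfaces in \cite{CM}. In Section~\ref{s:LAP} we prove LAP at all positive energies and show that $A_F$ is purely absolutely continuous (Theorem~\ref{t:LAP}). In particular the conjecture of \cite{CFP} is true, and it requires neither compact support, nor a rate of decay, nor any regularity of $F$. Unitarity of the wave operators follows in Section~\ref{s:wo} (Theorem~\ref{t:wo}).

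Section~\ref{s:sm} deals with the Scattering Matrix. By Theorem~\ref{t:S}, for all $\lam>0$,
\[
\|S_F(\lam)-\uno\|\le C\,\al\Big(\lam\int_{\R^2}|F|\,dx+\sqrt\lam\int_{\R^2}b\,dx\Big)\,,
\]
with an absolute constant $C$. The first integral is the volume between $\pi_F$ and $\pi_0$. For the surface measure, the second is the excess area. When $b=0$ we also obtain a bound linear in $\|F\|_{L^p}$ for each $1\le p\le\infty$, and both bounds hold for almost every $\lam$ even without \eqref{H} (Corollary~\ref{c:Lp}). Theorem~\ref{t:sharp} shows that the factor $\al\lam$ cannot be improved. It also shows that, for every $F\ne0$ in the class of \cite{CFP}, $\|S_{\eps F}(\lam)-\uno\|$ is exactly of order $\eps$, whereas \eqref{old} gives $\mathcal O(\eps^{\gamma/2})$. We make no claim about completeness when \eqref{H} fails, or about the best dependence on $\al$ and $\lam$ for $p>1$.

An appendix collects two estimates for the $\delta$-interaction on the line.

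\section{Notation and preliminaries}\label{s:prelim}

\noindent$\bullet$ Scalar products and dualities $\la\cdot,\cdot\ra$ are antilinear in the first entry. The $L^2$ norm of a function, and the norm of an operator, are written $\|\cdot\|$.

\noindent$\bullet$ A hat denotes the unitary Fourier transform in $x\in\R^2$ only, and $m(D)$ is the multiplier with symbol $m(\xi)$. We set $\D_k:=\{|\xi|<k\}$. For $\lam>0$ we write $k=\sqrt\lam$.

\noindent$\bullet$ For $\Im z\ge0$ we set $\kappa_z(\xi):=\sqrt{|\xi|^2-z}$, with $\Re\kappa_z\ge0$ and $\Im\kappa_z\le0$. Any two such roots lie in the same quadrant, so
\begin{equation}\label{holder}
|\kappa_z-\kappa_{z'}|\le|z-z'|^{1/2}\,.
\end{equation}

\noindent$\bullet$ We fix any $\ell>\|F\|_\infty$ and put $I:=(-\ell,\ell)$, $\Omega:=I\times\R^2$, $\K:=H^1(\Omega)$. The restriction map is $G:H^1(\R^3)\to\K$, and $\gamma u:=(u(\ell,\cdot),u(-\ell,\cdot))\in H^{1/2}(\R^2;\C^2)$.

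\subsection{Traces}
A function $u\in H^1$ is absolutely continuous in $t$ for a.e.\ $x$. Hence $\tau_Fu(x):=u(F(x),x)$ makes sense for every measurable $F$. With $d_F:=\tau_F-\tau_0$,
\begin{equation}\label{trace}
\|\tau_Fu\|^2\le\|u\|\,\|\de_tu\|\quad(u\in H^1(\R^3))\,,\qquad
|d_Fu(x)|^2\le|F(x)|\int|\de_tu(t,x)|^2dt\,.
\end{equation}

\begin{lemma}\label{l:trace}
$i)$ If $E\subset\R^2$ meets every unit square in measure at most $\eps$, then $\|1_E\tau_F\|_{\Bou(\K,L^2)}\le C_\ell\,\eps^{1/6}$.\\
$ii)$ Under \eqref{H}, $d_F:\K\to L^2(\R^2)$ is compact and $\|1_{\{|x|>r\}}d_F\|\to0$ as $r\to\infty$.
\end{lemma}

\begin{proof}
The one-dimensional Sobolev inequality gives
\[
\|1_E\tau_Fu\|^2\le C_\ell\|u\|_{L^2(I\times E)}\|u\|_\K\,.
\]
For a unit square $Q$, H\"older's inequality and the embedding $H^1\subset L^6$ give $\|u\|_{L^2(I\times(E\cap Q))}\le C_\ell\,\eps^{1/3}\|u\|_{H^1(I\times Q)}$. Summing the squares over a tiling proves $i)$.

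The displayed inequality and Rellich's theorem show that $1_{\{|x|\le r\}}d_F$ is compact. On $\{|F|\le\eps\}$, the norm of $d_F$ is at most $\eps^{1/2}$ by \eqref{trace}. On $\{|F|>\eps,\,|x|>r\}$ it tends to zero as $r\to\infty$, by \eqref{H} and $i)$. This proves $ii)$.
\end{proof}

\subsection{Functions with a spectral gap}
Let
\[
\mathcal G_k:=\{f\in L^2(\R^2)\,:\,\hat f=0\text{ a.e.\ in }\D_k\}\,.
\]
The next proof relies on the commutation of $\bar\de$ with holomorphic factors, a classical device in planar Carleman estimates. The point is that the constant does not depend on $n$.

\begin{lemma}\label{l:gap}
Let $n\ge0$ be an integer. If $f\in\mathcal G_k$ and $|x|^nf\in L^2$, then
\[
\big\|\,|x|^n\,|D|^{-1}f\big\|\le k^{-1}\big\|\,|x|^nf\big\|\,.
\]
\end{lemma}

\begin{proof}
The function $g=\hat f$ lies in $H^n$ and vanishes in $\D_k$. By dilating, truncating and mollifying, we may assume $g\in C_0^\infty(\{|\xi|>k\})$. Put $\zeta=\xi_1+i\xi_2$, $\de=\de_{\xi_1}-i\de_{\xi_2}$ and $\bar\de=\de_{\xi_1}+i\de_{\xi_2}$. Integration by parts gives, for a test function $\phi$,
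\begin{equation}\label{dd}
\|\de^n\phi\|^2=\int\bar\phi\,(-\Delta_\xi)^n\phi\,d\xi=\|\bar\de^n\phi\|^2\,.
\end{equation}
For $\phi=g$ this quantity is $\||x|^nf\|^2$. Identity \eqref{dd} also holds for $\phi=\bar\zeta^{-1/2}g$. Indeed, this function is determined locally up to a sign, and only products of two such factors, which are single valued, occur in the computation. Now $\zeta^{-1/2}$ commutes with $\bar\de$, $\bar\zeta^{-1/2}$ commutes with $\de$, and both have modulus at most $k^{-1/2}$ on the support of $g$. Therefore
\[
\|\bar\de^n(|\zeta|^{-1}g)\|\le k^{-1/2}\|\bar\de^n(\bar\zeta^{-1/2}g)\|
=k^{-1/2}\|\de^n(\bar\zeta^{-1/2}g)\|\le k^{-1}\|\de^ng\|\,.\qedhere
\]
\end{proof}

For $0<\delta\le1$ we use the weights
\[
w_{0,\delta}:=1\,,\qquad w_{N,\delta}(x):=\big(1+\delta^2|x|^2/N^2\big)^{N/2}\quad(N=1,2,\dots)\,.
\]
Each $w=w_{N,\delta}$ satisfies
\begin{equation}\label{w}
1\le w\le e^{\delta|x|}\,,\qquad|\nabla w|\le\delta w\,,\qquad w(x)\ge2^{N/2}\ \text{ for }|x|\ge N/\delta\,.
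\end{equation}
Moreover, $w^2$ is a polynomial in $|x|^2$ with non-negative coefficients.

\begin{cor}\label{c:gap}
Let $z_\eps:=\lam e^{i\eps}$, $0<\eps<1$. There is $\omega(\eps)$, independent of $N$ and $\delta$ and tending to $0$ with $\eps$, such that
\[
\|w\,(\kappa_{z_\eps}-\kappa_\lam)(D)f\|\le\omega(\eps)\|wf\|\qquad\text{for all }f\in\mathcal G_k,\ w=w_{N,\delta}\,.
\]
\end{cor}

\begin{proof}
Write $\sqrt{1-y}=1-\sum_{j\ge1}c_jy^j$ for $|y|\le1$, where $c_j>0$ and $\sum c_j=1$. For $|\xi|>k$,
\[
\kappa_{z_\eps}(\xi)-\kappa_\lam(\xi)=k\sum_{j\ge1}c_j\,(1-e^{ij\eps})\,(k/|\xi|)^{2j-1}\,.
\]
By Lemma~\ref{l:gap}, $k|D|^{-1}$ is a contraction of $\mathcal G_k$ for the norm $\|w\,\cdot\|$. So we can take $\omega(\eps)=k\sum_jc_j|1-e^{ij\eps}|$.
\end{proof}

We also need a projection onto $\mathcal G_k$. By Stein's theorem \cite[Ch.~VI, Th.~5]{St} there is one extension operator $\mathcal E$ which is bounded from $H^n(\D_k)$ to $H^n(\R^2)$ for all integers $n\ge0$. Define $\Pi$ by $\widehat{\Pi f}:=\hat f-\mathcal E(\hat f|_{\D_k})$. Then $\Pi$ maps $L^2$ into $\mathcal G_k$ and is the identity on $\mathcal G_k$. It satisfies $\||x|^n\Pi f\|\le C_n(\|f\|+\||x|^nf\|)$. Expanding $w^2$, we get
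\begin{equation}\label{Pi}
\|w_{N,\delta}\,\Pi f\|\le C_N\|w_{N,\delta}\,f\|\,,\qquad\text{uniformly in }0<\delta\le1\,.
\end{equation}

\section{The operators and their resolvents on a slab}\label{s:res}

\subsection{Definition of $A_F$}
Put $\beta:=\al(1+b)$. By \eqref{trace}, for every measurable $F$ the form
\[
a_F[u,v]:=\la\nabla u,\nabla v\ra+\la\tau_Fu,\beta\,\tau_Fv\ra\,,\qquad u,v\in H^1(\R^3)\,,
\]
is closed and non-negative. We write $a_F[u]:=a_F[u,u]$, denote by $A_F$ the associated self-adjoint operator, and set $R_F(z):=(A_F-z)^{-1}$. The dependence on $b$ is displayed only when needed. The single index $0$ on $a$, $A$, $R$ and $B$ means $F=0$ and $b=0$. For bounded $F$,
\[
a_F[u,v]-a_0[u,v]=\la Gu,VGv\ra=:V[u,v]\,,\qquad V:=\tau_F^*\beta\tau_F-\al\,\tau_0^*\tau_0\in\Bou(\K,\K^*)\,.
\]

\subsection{Spectral representation of $A_0$}
We have $A_0=A^{(1)}\otimes\uno+\uno\otimes(-\Delta_x)$, where $A^{(1)}=-\de_t^2+\al\delta$ on the line. The operator $A^{(1)}$ is purely absolutely continuous (see \cite[Ch.~I.3]{AGHH}). Its odd and even generalized eigenfunctions are
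\[
\psi^o_\eta(t)=\sin\eta t\,,\qquad\psi^e_\eta(t)=\sin(\eta|t|+\theta_\eta)\,,\qquad\theta_\eta=\arctan(2\eta/\al)\,,\quad\eta>0\,,
\]
and they resolve the identity with respect to the measure $d\eta/\pi$. For $a=(a_o,a_e)\in L^2(\D_k;\C^2)$ define
\[
\widehat{\Psi_\lam a}(t,\xi):=1_{\D_k}(\xi)\,(2\pi\eta)^{-1/2}\sum_{j=o,e}\psi^j_\eta(t)\,a_j(\xi)\,,\qquad\eta=\sqrt{\lam-|\xi|^2}\,.
\]
The map $a(\cdot)\mapsto\int_0^\infty\Psi_\lam a(\lam)\,d\lam$ is unitary from $\int^\oplus L^2(\D_{\sqrt\lam};\C^2)\,d\lam$ onto $L^2(\R^3)$, and it diagonalizes $A_0$. We have $|\psi^j_\eta(t)|\le\eta(|t|+2/\al)$ and $|\de_t\psi^j_\eta|\le\eta$. Hence, after restriction to $\Omega$, $\Psi_\lam$ belongs to $\Bou(L^2(\R^2;\C^2),\K)$ and is norm continuous in $\lam>0$.

\subsection{Reduction to the slab}
For $\Im z\ge0$ define $B_F(z)=B_{F,b}(z)\in\Bou(\K,\K^*)$ by
\[
\la u,B_F(z)v\ra:=\int_\Omega(\nabla\bar u\cdot\nabla v-z\,\bar uv)+\la\tau_Fu,\beta\,\tau_Fv\ra+\la\gamma u,\kappa_z(D)\gamma v\ra\,.
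\]
Then $B_F(z)=B_0(z)+V$. By \eqref{holder}, $B_F(z)$ is locally H\"older continuous in $z$ with exponent $1/2$. For $\Im z>0$ it is invertible, and
\begin{equation}\label{slab}
B_F(z)^{-1}=G\,R_F(z)\,G^*\,.
\end{equation}
Indeed, if $U=R_F(z)G^*g$, then $\hat U(t,\xi)=e^{-\kappa_z(|t|-\ell)}\hat U(\pm\ell,\xi)$ for $\pm t>\ell$, and integration by parts outside $\Omega$ gives $B_F(z)GU=g$. Conversely, the same formula extends any element of $\ker B_F(z)$ to an element of $\ker(A_F-z)=\{0\}$.

\section{The limiting absorption principle}\label{s:LAP}

In this section $F$ satisfies \eqref{H} and $\lam=k^2>0$ is fixed.

\begin{lemma}\label{l:fred}
The operator $B_{0,b}(\lam)$ is invertible, and $B_{F,b}(\lam)$ is Fredholm of index zero.
\end{lemma}

\begin{proof}
First let $b=0$. Then $B_0(\lam)$ is the direct integral over $\xi$ of the forms
\[
\int_I\big(|u'|^2+(|\xi|^2-\lam)|u|^2\big)dt+\al|u(0)|^2+\kappa_\lam(\xi)\big(|u(\ell)|^2+|u(-\ell)|^2\big)
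\]
on $H^1(I)$, with squared norm $\|u'\|^2+(1+|\xi|^2)\|u\|^2$. These forms are uniformly coercive for $|\xi|^2\ge2\lam+1$. For the remaining $\xi$ they define a continuous family of Fredholm operators of index zero on a compact set, so it suffices to check injectivity.

Let $u$ be in the kernel. If $|\xi|\ge k$, the real part of the form gives $u'=0$ and $u(0)=0$. If $|\xi|<k$, the imaginary part gives $u(\pm\ell)=0$. The boundary conditions $\pm u'(\pm\ell)+\kappa_\lam u(\pm\ell)=0$ then give $u'(\pm\ell)=0$. In both cases $u=0$.

The fibre solution with a unit source at $t=0$ is $e^{-\kappa_\lam|t|}/(\al+2\kappa_\lam)$. Hence $\tau_0B_0(\lam)^{-1}\tau_0^*=(\al+2\kappa_\lam(D))^{-1}$, which has non-negative real part. Thus $\uno+\al\, b^{1/2}\tau_0B_0(\lam)^{-1}\tau_0^*b^{1/2}$ is invertible, and so is $B_{0,b}(\lam)=B_0(\lam)+\al\,\tau_0^*b\,\tau_0$. Finally,
\begin{equation}\label{diff}
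B_{F,b}(\lam)-B_{0,b}(\lam)=d_F^*\beta\tau_F+\tau_0^*\beta d_F
\end{equation}
is compact by Lemma~\ref{l:trace}.
\end{proof}

\begin{prop}\label{p:decay}
If $u\in\K$ and $B_F(\lam)u=0$, then $\gamma u=0$.
\end{prop}

\begin{proof}
We have
\[
0=\Im\la u,B_F(\lam)u\ra=-\int_{\D_k}\sqrt{\lam-|\xi|^2}\,|\widehat{\gamma u}|^2\,d\xi\,,
\]
so both components of $\gamma u$ lie in $\mathcal G_k$. We shall prove that they decay exponentially.

\emph{Step 1: a fixed point equation.} Let $F':=1_{\{|x|>r\}}F$ and $B'(z):=B_{F',b}(z)$. By \eqref{diff} and Lemmata~\ref{l:trace} and \ref{l:fred}, we can fix $r$ so large that $B'(\lam)$ is invertible. Put
\[
g:=B'(\lam)u=\tau_0^*\beta1_{\{|x|\le r\}}\tau_0u-\tau_F^*\beta1_{\{|x|\le r\}}\tau_Fu\,.
\]
By \eqref{w}, $\|wg\|_{\K^*}\le C$ for all $w=w_{N,\delta}$. With $z_\eps=\lam e^{i\eps}$, set
\[
P_\eps:=(\lam-z_\eps)+\gamma^*(\kappa_{z_\eps}-\kappa_\lam)(D)\,\Pi\,\gamma\in\Bou(\K,\K^*)\,.
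\]
Since $\Pi\gamma u=\gamma u$, we have $P_\eps u=(B'(z_\eps)-B'(\lam))u$. Therefore
\begin{equation}\label{fix}
u=B'(z_\eps)^{-1}(g+P_\eps u)\,.
\end{equation}
Corollary~\ref{c:gap} gives, with $C$ independent of $N,\delta,\eps$,
\begin{equation}\label{P}
\|wP_\eps v\|_{\K^*}\le C\big(\eps\|wv\|_\K+\omega(\eps)\|w\,\Pi\gamma v\|\big)\,.
\end{equation}

Next we use the argument of Combes and Thomas \cite{CT}. Multiplication by $w$ commutes with the traces, and $|\nabla w|\le\delta w$. So $w(A_{F'}-z_\eps)w^{-1}$ differs from $A_{F'}-z_\eps$ by at most $C\delta$ in $\Bou(H^1,H^{-1})$. Hence there is $\delta(\eps)\in(0,1]$, independent of $N$, such that
\[
\|wR_{F'}(z_\eps)w^{-1}-R_{F'}(z_\eps)\|_{\Bou(H^{-1},H^1)}\le1\qquad\text{for }w=w_{N,\delta(\eps)}\,.
\]
Moreover $B'(z_\eps)^{-1}\to B'(\lam)^{-1}$ as $\eps\downarrow0$. By \eqref{slab} we conclude that
\begin{equation}\label{CT}
\|wB'(z_\eps)^{-1}w^{-1}\|_{\Bou(\K^*,\K)}\le C_*\,,\qquad w=w_{N,\delta(\eps)}\,,
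\end{equation}
for all small $\eps$ and all $N\ge0$, with $C_*$ independent of both.

\emph{Step 2: all moments are finite.} Fix $N$. By \eqref{Pi}, \eqref{P} and \eqref{CT}, we can choose $\eps$, depending on $N$, such that $B'(z_\eps)^{-1}P_\eps$ has norm at most $1/2$ both for $\|\cdot\|_\K$ and for $\|w_{N,\delta(\eps)}\cdot\|_\K$. The first bound shows that $u$ is the sum of the Neumann series for \eqref{fix}. The second shows that this series converges in the weighted norm. Thus $(1+|x|^2)^{N/2}u\in\K$ for every $N$.

\emph{Step 3: a bound uniform in $N$.} For $v=u$ the projection $\Pi$ can be dropped from \eqref{P}, so the constant $C_N$ no longer appears. By \eqref{fix} and \eqref{CT},
\[
\|wu\|_\K\le C+C\,(\eps+\omega(\eps))\,\|wu\|_\K\,,\qquad w=w_{N,\delta(\eps)}\,,
\]
with $C$ independent of $N$ and $\eps$. Both sides are finite by Step 2. Fix $\eps$ with $C(\eps+\omega(\eps))\le1/2$ and put $\delta=\delta(\eps)$. Then $\sup_N\|w_{N,\delta}u\|_\K<\infty$, and \eqref{w} yields
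\[
\|\gamma u\|_{L^2(|x|>N/\delta)}\le C\,2^{-N/2}\qquad\text{for all }N\,.
\]
So $e^{c|x|}\gamma u\in L^2$ for some $c>0$, and $\widehat{\gamma u}$ is real analytic. Since it vanishes in $\D_k$, it vanishes identically.
\end{proof}

Since $F$ is merely measurable, we include a direct proof of the unique continuation property that we need.

\begin{lemma}\label{l:ucp}
If $A_Fu=\lam u$ and $u=0$ outside $\Omega$, then $u=0$.
\end{lemma}

\begin{proof}
For $\rho>0$ the function $v:=e^{\rho t}u\in H^1(\R^3)$ solves
\[
\big(-(\de_t-\rho)^2-\Delta_x\big)v=\lam v-\tau_F^*\beta\tau_Fv\,.
\]
Let $\eta$ be the variable dual to $t$. The symbol of the operator on the left is $(|\xi|-\rho+i\eta)(|\xi|+\rho-i\eta)$, and its modulus is at least $|\eta|(\eta^2+\rho^2)^{1/2}$. By \eqref{trace}, $\|\tau_F(\rho^2-\de_t^2)^{-1/2}\|\le(2\rho)^{-1/2}$, and the same bound holds for the adjoint. Therefore
\[
\|\de_tv\|\le\lam\rho^{-1}\|v\|+(2\rho)^{-1/2}\|\beta\|_\infty\|\tau_Fv\|\,.
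\]
As $v$ is supported in the slab, $\|v\|+\|\tau_Fv\|\le C_\ell\|\de_tv\|$. Taking $\rho$ large gives $v=0$.
\end{proof}

\begin{thm}[LAP for $A_F$]\label{t:LAP}
Let $F$ satisfy \eqref{H} and let $0\le b\in L^\infty(\R^2)$. For every $\ell>\|F\|_\infty$ and every $\lam>0$, the limits
\[
\lim_{\eps\downarrow0}G\,R_F(\lam\pm i\eps)\,G^*
\]
exist in $\Bou(\K^*,\K)$. They equal $B_F(\lam)^{-1}$ and its adjoint, respectively. The convergence is locally uniform, and the limits are locally H\"older continuous in $\lam$ with exponent $1/2$. The operator $A_F$ is purely absolutely continuous; in particular it has no eigenvalues.
\end{thm}

\begin{proof}
Let $B_F(\lam)u=0$. By Proposition~\ref{p:decay}, $\gamma u=0$. So the extension of $u$ by zero lies in $H^1(\R^3)$ and solves $A_Fu=\lam u$, and Lemma~\ref{l:ucp} gives $u=0$. By Lemma~\ref{l:fred}, $B_F(\lam)$ is invertible. The claims on the limits now follow from \eqref{slab} and \eqref{holder}.

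If $f\in L^2(\R^3)$ is supported in $\Omega$, then $\la f,R_F(\lam+i\eps)f\ra$ is bounded for $0<\eps<1$, locally uniformly in $\lam>0$. Hence the spectral measure of $f$ is absolutely continuous on $(0,\infty)$. Such $f$ are dense, because $\ell$ is arbitrary. Finally, $A_F\ge0$, and $a_F[u]=0$ implies $u=0$.
\end{proof}

\begin{rem}
For compactly supported Lipschitz $F$ this proves the conjecture in \cite[Rem.~6.2]{CFP}. The exceptional set in the statements of that paper is therefore empty.
\end{rem}

\section{Unitarity of the wave operators}\label{s:wo}

\begin{thm}\label{t:wo}
Under the hypotheses of Theorem~\ref{t:LAP}, the strong limits
\[
W_\pm:=\lim_{s\to\pm\infty}e^{isA_F}e^{-isA_0}
\]
exist and are unitary on $L^2(\R^3)$. In particular $\sigma(A_F)=\sigma_{ac}(A_F)=[0,+\infty)$.
\end{thm}

\begin{proof}
We use the Kato--Lavine theory of local smoothness (\cite[Secs.~4.3, 4.5]{Y}; see also \cite[Ths.~XIII.30, XIII.31]{RS}) in the following form. Suppose that the forms of two non-negative operators $A_0$ and $A_F$ have the same domain and differ by $\la G\cdot,VG\cdot\ra$, with $V$ bounded and $G$ bounded on that domain. Suppose also that $GR_0(z)G^*$ and $GR_F(z)G^*$ are uniformly bounded for $0<|\Im z|<1$ and $\Re z$ in a compact interval $J$. Then
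\[
e^{isA_F}e^{-isA_0}1_J(A_0)\qquad\text{and}\qquad e^{isA_0}e^{-isA_F}1_J(A_F)
\]
converge strongly as $s\to\pm\infty$.

By Theorem~\ref{t:LAP}, this applies to every compact $J\subset(0,\infty)$. Since $0$ is an eigenvalue of neither operator, the limits exist in both directions on all of $L^2(\R^3)$. They are mutually inverse isometries.
\end{proof}

\section{The scattering matrix}\label{s:sm}

\subsection{A representation formula}
The scattering operator $S_F:=W_+^*W_-$ commutes with $A_0$. In the spectral representation of Section~\ref{s:res} it therefore acts by operators $S_F(\lam)$ on $L^2(\D_k;\C^2)$. Using $L^2(\mathbb S^2)$ as the fibre, as in \cite{CFP}, conjugates $S_F(\lam)$ by a unitary map and does not change $\|S_F(\lam)-\uno\|$. The following is the usual stationary formula; we recall its proof.

\begin{prop}\label{p:S}
Under the hypotheses of Theorem~\ref{t:LAP},
\begin{equation}\label{S}
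S_F(\lam)=\uno-2\pi i\,\Psi_\lam^*\big(V-VB_F(\lam)^{-1}V\big)\Psi_\lam\,.
\end{equation}
\end{prop}

\begin{proof}
Let $f,f'$ correspond to continuous functions $a(\cdot),a'(\cdot)$ with compact support in $(0,\infty)$. Taking Abel means and using Duhamel's formula, we get for $\phi\in H^1$
\[
W_-\phi=\phi-i\lim_{\eps\downarrow0}\int_0^\infty e^{-\eps r}e^{-irA_F}G^*VG\,e^{irA_0}\phi\,dr\,.
\]
Take $\phi=e^{-isA_0}f$, so that $Ge^{irA_0}\phi=\int e^{i(r-s)\lam}\Psi_\lam a(\lam)\,d\lam$. The integral in $r$ produces $R_F(\lam+i\eps)$, and Theorem~\ref{t:LAP} gives
\[
Ge^{-isA_F}W_-f=\int e^{-is\lam}\big(\uno-B_F(\lam)^{-1}V\big)\Psi_\lam a(\lam)\,d\lam\,.
\]
On the other hand, differentiating $\la e^{-isA_0}f',e^{-isA_F}W_-f\ra$ in $s$ gives
\[
\la f',(S_F-\uno)f\ra=-i\int_\R V\big[e^{-isA_0}f',e^{-isA_F}W_-f\big]\,ds\,.
\]
Plancherel's theorem in $s$ now yields \eqref{S} for a.e.\ $\lam$.
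\end{proof}

As an operator on $L^2(\R^2;\C^2)$, the right-hand side of \eqref{S} is norm continuous in $\lam$. We use it to define $S_F(\lam)$ for every $\lam>0$. It is unitary for every $\lam$, so $\|S_F(\lam)-\uno\|\le2$.

\subsection{The estimate}
The dilation by $k$ reduces the energy to $1$ and replaces the data as follows:
\begin{equation}\label{scale}
\al\mapsto\al/k\,,\qquad F\mapsto kF(\cdot/k)\,,\qquad b\mapsto b(\cdot/k)\,.
\end{equation}
Until the end of the proof of Theorem~\ref{t:S} we take $\lam=1$, and $C$ denotes absolute constants. In particular, $C$ does not depend on $\al$, $\ell$, $F$ or $b$.

We separate low and high energies, as in the Feshbach method. Let $M:=12$ and
\[
Q:=1_{[0,M^2]}(A^{(1)})\otimes1_{\D_M}(D)\,,\qquad Q^\perp:=\uno-Q\,.
\]
On the range of $Q^\perp$ we have $A_0\ge M^2$. Applying Lemma~\ref{l:A1} for $|\xi|<M$, and using $|\xi|\ge2$ otherwise, we also get
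\begin{equation}\label{poinc}
\|\nabla v\|\ge2\|v\|\qquad\text{for }v\in H^1(\R^3)\text{ with }Qv=0\,.
\end{equation}

Low energies are measured in the following space $X$. Its elements are the functions $\phi$ such that $\hat\phi(\cdot,\xi)$ vanishes for $|\xi|>M$, is continuous and of class $C^1$ on each closed half-line, satisfies
\begin{equation}\label{jump}
\de_t\hat\phi(0^+,\xi)-\de_t\hat\phi(0^-,\xi)=\al\,\hat\phi(0,\xi)\,,
\end{equation}
and has finite norm
\[
\|\phi\|_X:=\sup_t\|\hat\phi(t,\cdot)\|_{L^1}+\sup_{t\ne0}\|\de_t\hat\phi(t,\cdot)\|_{L^2}\,.
\]
The support condition and \eqref{jump} give
\begin{equation}\label{X}
\|\phi\|_\infty+\|\de_t\phi\|_\infty+\al\|\tau_0\phi\|_\infty+\al\|\tau_0\phi\|\le C\|\phi\|_X\,.
\end{equation}
In particular, restriction to $\Omega$ is continuous from $X$ to $\K$. So, for $g\in\K^*$, the quantity
\[
\|g\|_{X'}:=\sup\{|\la\phi,g\ra|\,:\,\|\phi\|_X\le1\}
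\]
is finite. Since $|\psi^j_\eta|\le1$, $|\de_t\psi^j_\eta|\le\eta$ and $\int_{\D_1}\eta^{-1}d\xi=2\pi$, we have
\begin{equation}\label{PsiX}
\|\Psi_1a\|_X\le C\|a\|\,,\qquad\|\Psi_1^*g\|\le C\|g\|_{X'}\,.
\end{equation}

\begin{lemma}\label{l:K}
For $g\in\K^*$ there is $Kg\in X$ such that $\|Kg\|_X\le C\|g\|_{X'}$ and, in $\Omega$,
\[
B_0(1)^{-1}g=Kg+(A_0-1)^{-1}Q^\perp G^*g\,.
\]
\end{lemma}

\begin{proof}
Let $q_\xi$ be the kernel of Lemma~\ref{l:A2}. For $|\xi|<M$ set $\widehat{Kg}(t,\xi):=\la\ov{q_\xi(t,\cdot)},\hat g(\cdot,\xi)\ra$. The decomposition follows from \eqref{slab} by splitting $R_0(1+i\eps)$ with $Q$ and $Q^\perp$ and letting $\eps\downarrow0$ in each fibre.

Fix $t$ and a bounded function $c$ on $\D_M$. Then
\[
\int\bar c\,\widehat{Kg}(t,\xi)\,d\xi=\la\phi,g\ra\,,\qquad\hat\phi(t',\xi):=c(\xi)\,\ov{q_\xi(t,t')}\,.
\]
Since $|1-|\xi|^2|^{-1/2}$ is integrable over $\D_M$, Lemma~\ref{l:A2} gives $\|\phi\|_X\le C\|c\|_\infty$. Hence $\|\widehat{Kg}(t,\cdot)\|_{L^1}\le C\|g\|_{X'}$. With $\de_tq_\xi$ in place of $q_\xi$ we get $\|\phi\|_X\le C\|c\|_{L^2}$, and hence $\|\de_t\widehat{Kg}(t,\cdot)\|_{L^2}\le C\|g\|_{X'}$.
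\end{proof}

\begin{lemma}\label{l:V}
Let $h\ge0$ and
\[
m:=\al\int_{\{|F|>h\}}|F|\,dx+h+\al h^2+\al\int b\,dx\,.
\]
For $\phi,\phi'\in X$ and $v\in H^1(\R^3)$,
\[
|V[\phi',\phi]|\le Cm\,\|\phi'\|_X\|\phi\|_X\,,\qquad|V[v,\phi]|\le Cm^{1/2}a_F[v]^{1/2}\|\phi\|_X\,.
\]
\end{lemma}

\begin{proof}
Let $\|\phi\|_X,\|\phi'\|_X\le1$. We claim that
\begin{equation}\label{four}
\al\int|d_F\phi|^2+\int|F|\,|\al\tau_0\phi|^2+\int|\al\tau_0\phi|\,|d_F\phi'|+\al\int b\,|\tau_F\phi|^2\le Cm\,.
\end{equation}
The last term is bounded by \eqref{X}. Again by \eqref{X},
\[
|d_F\phi|\le C\min(1,|F|)\,,\qquad|\al\tau_0\phi|\le C\min(1,\al)\,.
\]
So the first three terms have density at most $C\al|F|$, which is the bound we use on $\{|F|>h\}$. On $\{|F|\le h\}$, the $L^2$ norm of $d_F\phi$ is at most $\int_{-h}^h\|\de_t\phi(t,\cdot)\|\,dt\le2h$, while $\|\al\tau_0\phi\|\le C$. This set thus contributes at most $C(\al h^2+h)$, and \eqref{four} is proved.

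Both assertions now follow from \eqref{four}, the Cauchy--Schwarz inequality and the identities
\begin{align*}
V[\phi',\phi]&=\al\int\big(\ov{d_F\phi'}\,d_F\phi+\ov{d_F\phi'}\,\tau_0\phi+\ov{\tau_0\phi'}\,d_F\phi+b\,\ov{\tau_F\phi'}\,\tau_F\phi\big)\,,\\
V[v,\phi]&=\al\int\big(\ov{\tau_Fv}\,d_F\phi+\ov{d_Fv}\,\tau_0\phi+b\,\ov{\tau_Fv}\,\tau_F\phi\big)\,.
\end{align*}
In the second identity we use \eqref{trace} for $d_Fv$, together with $\|\de_tv\|^2+\al\int(1+b)|\tau_Fv|^2\le a_F[v]$.
\end{proof}

\begin{thm}\label{t:S}
There is an absolute constant $C$ such that, for all $\al>0$, all $F$ satisfying \eqref{H}, all $0\le b\in L^\infty(\R^2)$, all $\lam>0$ and all $h\ge0$,
\begin{equation}\label{main}
\|S_F(\lam)-\uno\|\le C\Big(\al\lam\int_{\{|F|>h\}}|F|\,dx+\sqrt\lam\,h\,(1+\al h)+\al\sqrt\lam\int b\,dx\Big)\,.
\end{equation}
\end{thm}

\begin{proof}
By \eqref{scale} it suffices to prove $\|S_F(1)-\uno\|\le Cm$. Let $\|a\|=1$, and put
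\[
u:=(\uno-B_F(1)^{-1}V)\Psi_1a\,,\qquad g:=Vu\,.
\]
Then $(S_F(1)-\uno)a=-2\pi i\,\Psi_1^*g$ and $u=\Psi_1a-B_0(1)^{-1}g$. By Lemma~\ref{l:K}, $u=\phi+v$ in $\Omega$, where
\[
\phi:=\Psi_1a-Kg\in X\,,\qquad v:=-(A_0-1)^{-1}Q^\perp G^*g\in H^1(\R^3)\,.
\]
As $Qv=0$, we have $a_0[v]-\|v\|^2=-\la Gv,g\ra=-V[v,\phi]-V[v,v]$. Moving the last term to the left and using \eqref{poinc}, we obtain
\[
\tfrac34\,a_F[v]\le a_F[v]-\|v\|^2=-V[v,\phi]\,.
\]
Lemma~\ref{l:V} gives $a_F[v]^{1/2}\le Cm^{1/2}\|\phi\|_X$. Applying it again to $\la\phi',g\ra=V[\phi',\phi]+V[\phi',v]$, and then using \eqref{PsiX} and Lemma~\ref{l:K}, we find
\[
\|g\|_{X'}\le Cm\|\phi\|_X\le C_0\,m\,(1+\|g\|_{X'})
\]
with an absolute constant $C_0$. If $C_0m\le1/2$, then $\|g\|_{X'}\le2C_0m$, and we conclude by \eqref{PsiX}. Otherwise $\|S_F(1)-\uno\|\le2\le4C_0m$.
\end{proof}

\begin{cor}\label{c:Lp}
Let $b=0$ and let $F\in L^p(\R^2)$ for some $1\le p\le\infty$. Then $W_\pm$ exist and, with an absolute constant $C$,
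\begin{align}
\|S_F(\lam)-\uno\|&\le C\,\al\,\lam\,\|F\|_{L^1}&&\text{if }p=1\,,\label{L1}\\
\|S_F(\lam)-\uno\|&\le C\,(\al+\sqrt\lam)\,\lam^{1/p}\,\|F\|_{L^p}&&\text{if }1<p\le\infty\,.\label{Lp}
\end{align}
These bounds hold for every $\lam>0$ if $F$ satisfies \eqref{H}, and for almost every $\lam>0$ in general.
\end{cor}

\begin{proof}
Assume \eqref{H} first. Taking $h=0$ in \eqref{main} gives \eqref{L1}. For $p>1$ take $h=\lam^{1/p}\|F\|_{L^p}$, so that $\lam\int_{\{|F|>h\}}|F|\le h$. This gives \eqref{Lp} when $\sqrt\lam\,h\le1$, and \eqref{Lp} is trivial otherwise.

In general, let $F_n:=1_{\{|x|<n,\,|F|<n\}}F$ and $F_\infty:=F$. By \eqref{trace}, the groups $e^{isA_{F_n}}$ are bounded on $H^{\pm1}(\R^3)$, uniformly in $s$ and in $n\le\infty$. Consider the total set of vectors $f=f_1\otimes f_2$, where $f_2$ is a Schwartz function and $f_1=\int c(\eta)\psi^j_\eta\,d\eta$ with $c\in C_0^\infty(0,\infty)$. Write $e^{-isA_0}f=f_1(s,t)f_2(s,x)$. For large $|s|$, stationary and non-stationary phase give
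\[
\|f_1(s)\|_\infty\le C_f|s|^{-1/2}\,,\qquad\sup_{|t|\le|s|^{1/2}}|f_1(s,t)|\le C_f|s|^{-2}\,,\qquad\|f_2(s)\|_\infty\le C_f|s|^{-1}\,.
\]
Also $\|f_2(s)\|$ is constant, and the measure of $\{|F|>|s|^{1/2}\}$ stays bounded. Hence
\[
\|\tau_{F_n}e^{-isA_0}f\|+\|\tau_0e^{-isA_0}f\|\le C_{f,F}\,|s|^{-3/2}\,,\qquad\text{uniformly in }n\le\infty\,.
\]
By Cook's argument, $e^{isA_{F_n}}e^{-isA_0}f$ converges in $H^{-1}$ as $s\to\pm\infty$, uniformly in $n$. Being bounded in $H^1$, it converges in $L^2$, again uniformly in $n$. In particular $W_\pm$ exist for $F$.

For $u\in H^1$ we have
\[
\|(\tau_F^*\tau_F-\tau_{F_n}^*\tau_{F_n})u\|_{H^{-1}}\le C\,\big\|1_{\{F_n\ne F\}}\sup\nolimits_t|u(t,\cdot)|\,\big\|\to0\,.
\]
So $A_{F_n}\to A_F$ in the strong resolvent sense. It follows that the wave operators converge strongly and that $S_{F_n}\to S_F$ weakly. Each $F_n$ satisfies \eqref{H} and $\|F_n\|_{L^p}\le\|F\|_{L^p}$. An almost everywhere bound on the fibres of decomposable operators is preserved under weak limits, and the proof is complete.
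\end{proof}

\subsection{Optimality}

\begin{thm}\label{t:sharp}
$i)$ Let $F\ne0$ be Lipschitz and compactly supported. Equip $\pi_{\eps F}$ either with $b=0$ or with the surface measure. For all $\al,\lam>0$ there are $c_1,c_2>0$ such that
\[
c_1\,\eps\le\|S_{\eps F}(\lam)-\uno\|\le c_2\,\eps\qquad\text{for all small }\eps>0\,.
\]
$ii)$ Let $b=0$. There is an absolute constant $c>0$ with the following property. For all $\al,\lam>0$ there are non-zero $F_r\in C_0^\infty(\R^2)$ such that $\|F_r\|_{L^1}\to0$ as $r\downarrow0$ and
\[
\|S_{F_r}(\lam)-\uno\|\ge c\,\al\,\lam\,\|F_r\|_{L^1}\qquad\text{for all small }r\,.
\]
\end{thm}

\begin{proof}
In both cases we work in a fixed slab, and we shall have $\|V\|\to0$. Hence $(B_0(\lam)+V)^{-1}$ stays bounded. Let $\psi=\Psi_\lam a$ and $\psi'=\Psi_\lam a'$ with $a'_e=0$. Then $\tau_0\psi'=0$, and \eqref{S} gives
\begin{equation}\label{born}
\la a',(S_F(\lam)-\uno)a\ra=-2\pi i\int\beta\,\ov{\tau_F\psi'}\,\tau_F\psi\,dx+\mathcal O\big(\|V\psi'\|_{\K^*}\|V\psi\|_{\K^*}\big)\,.
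\end{equation}

$i)$ In either case $b$ is supported in $\operatorname{supp}F$ and is $\mathcal O(\eps^2)$, so the upper bound follows from \eqref{main} with $h=0$. By \eqref{trace}, $\|V\|=\mathcal O(\eps^{1/2})$. Moreover $V\psi'=\tau_{\eps F}^*\beta\tau_{\eps F}\psi'=\mathcal O(\eps)$. Thus \eqref{born}, applied to $\eps F$, equals
\[
-2\pi i\,\al\,\eps\int F(x)\,\ov{\de_t\psi'(0,x)}\,\psi(0,x)\,dx+\mathcal O(\eps^{3/2})\,.
\]
The Fourier transforms of $\de_t\psi'(0,\cdot)$ and $\psi(0,\cdot)$ can be prescribed arbitrarily in $C_0^\infty(\D_k)$. If the integral vanished for all such choices, the entire function $\hat F$ would vanish in $\D_{2k}$, and so $F=0$. This proves the lower bound.

$ii)$ By \eqref{scale} we may take $\lam=1$. Fix $a=a'$ with $\|a\|=1$, $a_e=0$ and $\psi(\cdot,0)\not\equiv0$. The function $\psi$ does not depend on $\al$. Fix $\Phi\in C_0^\infty(\R^2)$ with
\[
c_0:=\int|\psi(\Phi(y),0)|^2dy>0\,,
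\]
and put $F_r:=\Phi(\cdot/r)$, $E_r:=\operatorname{supp}F_r$. By Lemma~\ref{l:trace}\,$i)$, the operators $1_{E_r}\tau_{F_r}$ and $1_{E_r}\tau_0$ tend to zero in norm, and hence so does $V$. Since $\|\tau_{F_r}\psi\|=\mathcal O(r)$, we also get $V\psi=\al(1_{E_r}\tau_{F_r})^*\tau_{F_r}\psi=o(r)$. So \eqref{born} equals $-2\pi i\,\al\,c_0\,r^2+o(r^2)$, while $\|F_r\|_{L^1}=r^2\|\Phi\|_{L^1}$. We can take $c=\pi c_0/\|\Phi\|_{L^1}$.
\end{proof}

\appendix

\section{Two estimates for the $\delta$-interaction on the line}

Here $M=12$, and all constants are independent of $\al>0$.

\begin{lemma}\label{l:A1}
If $v\in H^1(\R)$ and $1_{[0,M^2]}(A^{(1)})v=0$, then $\|v'\|\ge2\|v\|$.
\end{lemma}

\begin{proof}
Let $\|v\|=1$ and $y:=(A^{(1)})^{-1}v$. Then $\|y'\|^2\le\la y,v\ra\le M^{-2}$, and $y''=-v$ away from $0$. Hence $|y'(0^+)|^2+|y'(0^-)|^2\le2/M$, and so
\[
\al|y(0)|=|y'(0^+)-y'(0^-)|\le2M^{-1/2}\,.
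\]
Put $\varrho:=\|v'\|/M$. Since $|v(0)|\le\|v'\|^{1/2}$,
\[
1=\la v',y'\ra+\al\,\ov{v(0)}\,y(0)\le\varrho+2\sqrt\varrho\,.
\]
This forces $\varrho>1/6$.
\end{proof}

\begin{lemma}\label{l:A2}
Let $|\xi|<M$ and $|\xi|\ne1$. As $\eps\downarrow0$, the kernel of
\[
1_{[0,M^2]}(A^{(1)})\,(A^{(1)}+|\xi|^2-1-i\eps)^{-1}
\]
converges to a symmetric kernel $q_\xi(t,t')$. The convergence is locally uniform, together with the derivatives $\de_t$, $\de_{t'}$ and $\de_t\de_{t'}$, which are one-sided at $0$. Both $q_\xi$ and $\de_tq_\xi$ satisfy the jump condition \eqref{jump} in $t'$, and
\[
|q_\xi|\le C\,|1-|\xi|^2|^{-1/2}\,,\qquad|\de_tq_\xi|+|\de_{t'}q_\xi|+|\de_t\de_{t'}q_\xi|\le C\,.
\]
\end{lemma}

\begin{proof}
Let $\nu$ be the probability measure $\frac\al2e^{-\al r/2}dr$ on $(0,\infty)$. We have
\[
\tfrac12(1+e^{2i\theta_\eta})=\frac{\al}{\al-2i\eta}=\int e^{i\eta r}d\nu(r)\,.
\]
The addition formulae then give
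\[
\sum_{j=o,e}\psi^j_\eta(t)\psi^j_\eta(t')=\cos\eta(t-t')-\int\cos\eta(|t|+|t'|+r)\,d\nu(r)\,.
\]
So, with $\kappa=\kappa_{1+i\eps}(\xi)$ and $0<\eps<1$, the kernel equals
\[
p(t-t')-\int p(|t|+|t'|+r)\,d\nu(r)\,,
\]
where
\[
p(y):=\frac1\pi\int_0^M\frac{\cos\eta y}{\eta^2+\kappa^2}\,d\eta
=\frac{e^{-\kappa|y|}}{2\kappa}-\frac1\pi\int_M^\infty\frac{\cos\eta y}{\eta^2+\kappa^2}\,d\eta\,.
\]
As $|\kappa|\le C$ and $\Re\kappa\ge0$, the last expression shows that $|p|\le C/|\kappa|$. It also shows that $|p'|\le C$, because $\eta/(\eta^2+\kappa^2)=\eta^{-1}+\mathcal O(\eta^{-3})$ for $\eta\ge M$, and $\int_M^\infty\eta^{-1}\sin(\eta y)\,d\eta$ is bounded in $y$. Finally,
\[
p''=\kappa^2p-\frac1\pi\int_0^M\cos\eta y\,d\eta
\]
is bounded. These formulae show that $p$, $p'$ and $p''$ converge boundedly and locally uniformly as $\eps\downarrow0$. Since $|\kappa|\ge|1-|\xi|^2|^{1/2}$, the convergence and the bounds follow. The jump conditions are inherited from the functions $\psi^j_\eta$.
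\end{proof}

\end{document}
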